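\documentclass[fleqn]{llncs}

\usepackage{amssymb,amsmath}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Var}{\mathcal{V}\mathsf{ar}}
\newcommand{\CBNNF}{\mathsf{CBN\mbox{-}NF}}
\newcommand{\CBNRS}{\mathsf{CBN\mbox{-}RS}}
\newcommand{\apx}{\{\mathrm{s},\mathrm{nv},\mathrm{g}\}}
\newcommand{\st}[1]{\langle #1 \rangle}
\newcommand{\seq}[1]{#1_1,\dots,#1_n}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{A Short Proof that Call-by-Need is Decidable
in Double Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Durand and Middeldorp proved that membership of a left-linear rewrite
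system in their call by need classes, for normal forms and for
root-stable forms, is decidable in double exponential time. We give a
short self-contained proof of both results. Their tree automaton guesses
witnesses for the redexes of a term and passes them to the root. We pass
the acceptance condition from the root to the redexes instead. The
resulting automaton has at most one accepting run on every term, is
verified by a single induction, and serves for both problems.
\end{abstract}

\section{Introduction}

Huet and L\'evy~\cite{HL91} proved that in an orthogonal term rewriting
system (TRS) one can reach the normal form of a term, if it has one, by
contracting only \emph{needed} redexes. Since these cannot be identified
effectively in general, they singled out the strongly sequential systems
as a decidable class in which a needed redex can always be found. Larger
decidable classes were given by Oyamaguchi~\cite{O93} and, by means of
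tree automata, by Comon~\cite{C00} and Jacquemard~\cite{J96}. Durand and
Middeldorp~\cite{DM97,DM05} replaced sequentiality by a direct
requirement: every reducible term must have a redex that is needed with
respect to an approximation $\alpha$ of the system. This defines the
classes $\CBNNF_\alpha$. The classes $\CBNRS_{\alpha,\beta}$ are their
counterparts for computations to root-stable form
(Middeldorp~\cite{M97}).

The main theorem of Durand and Middeldorp~\cite{DM09} says that
membership of a left-linear TRS in $\CBNNF_\mathrm{g}$, the class given
by the growing approximation, is decidable in double exponential time.
The same bound is obtained there for $\CBNRS_{\alpha,\beta}$. The
difficulty lies in an alternation of quantifiers. A term has no needed
redex if \emph{for every} redex \emph{there exists} an accepting run of
a certain automaton on the term with that redex marked. This automaton
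is already exponentially large, and treating the quantifiers by
complementation, projection, and complementation adds two exponentials.
In \cite{DM09} one of them is saved by an automaton, related to one of
Comon~\cite{C00}, that guesses at every node a set of states containing
a witness for each redex below. Its correctness takes five lemmata, the
longest of which reconstructs suitable guesses for the arguments of a
term from a guess at its root. Root-stable forms require a modified
automaton and new versions of four of the lemmata.

In this paper we do without witnesses. We attach to a node the set of
\emph{all} states from which the surrounding context leads to
acceptance. A formula gives this set from the corresponding set at the
parent, and whether a redex is needed can then be tested at the redex
itself. The correctness proof is one induction
(Lemma~\ref{lem:D}). It does not depend on which terms count as results,
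so normal forms and root-stable forms are two instances of one
construction. We also replace the nested induction by which \cite{DM09}
justifies the saturation of automata by an invariant on single
transitions (Lemma~\ref{lem:sound}). The only results used without proof
are the subset construction and the emptiness test for tree automata.

Several ideas are taken from earlier work. The overall plan, saturation
followed by an emptiness test for an automaton on pairs of sets, is that
of \cite{DM09}. The saturation rule and Lemmata~\ref{lem:B}
and~\ref{lem:complete} are as in \cite{DM09} and go back to
\cite{C00,J96}. Verifying saturation one transition at a time is
customary for pushdown systems; see Bouajjani
\textsl{et al.}~\cite{BEM97}, the survey \cite{CH14}, and, for trees,
Clemente \textsl{et al.}~\cite{CPSW15}. Computing reachable states
upwards and successful states downwards is how node-selecting queries
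are evaluated on a given tree (Frick \textsl{et al.}~\cite{FGK03},
Koch~\cite{K03}); on words it is the idea behind Sch\"utzenberger's
bimachines~\cite{S61}. The contribution here is the proof that results
from applying these two techniques to call by need.

Section~\ref{sec:prelim} fixes the definitions and
Section~\ref{sec:basic} deals with saturation. The main construction is
given in Section~\ref{sec:nf} and its cost is estimated in
Section~\ref{sec:cost}. Section~\ref{sec:rs} applies it to root-stable
forms.

\section{Preliminaries}
\label{sec:prelim}

We use standard notation for term rewriting~\cite{BN98} and the
definitions of \cite{DM09}. Signatures and TRSs are finite, and every
signature $\cF$ contains a constant. The set of ground terms is
$\cT(\cF)$. Left-hand sides of rules are not variables. A right-hand
side may contain variables that are absent from the left-hand side; a
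rewrite step instantiates them arbitrarily. We write $(\to_\cR^*)[T]$
for the set of ground terms having an $\cR$-reduct in $T$. A term is
\emph{root-stable} if none of its reducts, itself included, is a redex.

A TRS is \emph{linear} if no variable occurs twice in the same side of a
rule. A linear TRS is \emph{growing} if in each rule
$f(\seq{l}) \to r$ every variable common to both sides is one of
$\seq{l}$. The approximations of a left-linear TRS $\cR$ change only its
right-hand sides. In $\cR_\mathrm{s}$ each right-hand side becomes a
fresh variable. In $\cR_\mathrm{nv}$ each variable occurrence in a
right-hand side becomes a fresh variable. In $\cR_\mathrm{g}$ this is
done to enough occurrences to make the system linear and growing; any
fixed choice is allowed. All we use is that $\cR_\alpha$, for
$\alpha \in \apx$, is linear and growing, is no larger than $\cR$, and
has the same left-hand sides as $\cR$.

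Let $\cR$ be a left-linear TRS over $\cF$ and let
$\alpha, \beta \in \apx$. In the following two definitions rewriting
takes place over an extension $\cG$ of $\cF$.
\begin{itemize}
\item
Let $\cG = \cF \cup \{ \bullet \}$ and
$\cR_\bullet = \cR \cup \{ \bullet \to \bullet \}$. A redex at position
$p$ in $s \in \cT(\cF)$ is \emph{$\cR_\alpha$-needed} if no
$\cR_\alpha$-reduct of $s[\bullet]_p$ is a normal form of $\cR_\bullet$.
We have $\cR \in \CBNNF_\alpha$ if all reducible terms in $\cT(\cF)$
have such a redex.
\item
Let $\cG = \cF \cup \{ f^\circ \mid f \in \cF \}$. Put
$f(\seq{t})^\circ = f^\circ(\seq{t})$ and
$\cS^\circ = \cS \cup \{ l^\circ \to r \mid l \to r \in \cS \}$ for a
TRS $\cS$ over $\cF$. A redex at position $p$ in $s \in \cT(\cF)$ is
\emph{$(\cR_\alpha,\cR_\beta)$-root-needed} if no $\cR_\alpha$-reduct of
$s[(s|_p)^\circ]_p$ is $\cR_\beta^\circ$-root-stable. We have
$\cR \in \CBNRS_{\alpha,\beta}$ if all terms in $\cT(\cF)$ that are not
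$\cR_\beta$-root-stable have such a redex.
\end{itemize}

Automata are nondeterministic bottom-up tree automata, with transitions
$f(\seq{q}) \to q$. A state is \emph{accessible} if some ground term
reaches it. We need two textbook facts \cite[Chapter~1]{TATA}. The
subset construction turns an automaton with $k$ states into an automaton
with $2^k$ states for the complement, in time polynomial in the sizes of
input and output. The accessible states can be computed, and hence
emptiness decided, in polynomial time. We say that two sets \emph{meet}
if they have a common element.

\section{Basic Construction}
\label{sec:basic}

Let $\cR$ be a linear growing TRS over $\cG$ and let $\cA_T$ be an
automaton accepting $T \subseteq \cT(\cG)$. We build an automaton
$\cC_T(\cR)$ for $(\to_\cR^*)[T]$ in two steps.

\subsection{Step 1}

The automaton $\cB(\cR)$ has a state $\st{x}$, with transitions
$f(\st{x},\dots,\st{x}) \to \st{x}$ for all $f \in \cG$. We put
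$\st{y} = \st{x}$ for every variable $y$. For each non-variable subterm
$t = f(\seq{t})$ of a left-hand side there is a further state $\st{t}$,
with the transition $f(\st{t_1},\dots,\st{t_n}) \to \st{t}$. The final
states are the $\st{l}$ with $l$ a left-hand side.

\begin{lemma}
\label{lem:B}
The terms in $\cT(\cG)$ that reach $\st{t}$ in $\cB(\cR)$ are the ground
instances of $t$. In particular, all states are accessible and
$\cB(\cR)$ accepts the ground redexes of $\cR$.
\end{lemma}
\begin{proof}
By induction on $t$. Every ground term reaches $\st{x}$. If
$t = f(\seq{t})$ then, $t$ being linear, its instances are the terms
$f(\seq{s})$ in which each $s_i$ is an instance of $t_i$.
\qed
\end{proof}

\subsection{Step 2}

Delete the inaccessible states of $\cA_T$ and form the disjoint union
with $\cB(\cR)$, letting only the final states of $\cA_T$ be final. Call
the set of states $Q$ and the set of transitions $\Gamma_0$. Starting
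from $\Gamma = \Gamma_0$, add transitions by the rule
\begin{equation}
\frac{f(\seq{l}) \to r \in \cR \qquad
\theta\colon \Var(r) \to Q \qquad r\theta \to_\Gamma^* q}
{f(\seq{q}) \to q \in \Gamma}
\tag{$\ast$}
\end{equation}
where $q_i = l_i\theta$ if $l_i \in \Var(r)$ and $q_i = \st{l_i}$
otherwise. There are finitely many possible transitions over $Q$, so
eventually nothing new can be added. The result is $\cC_T(\cR)$.

\begin{lemma}
\label{lem:complete}
$\cC_T(\cR)$ accepts every term in $(\to_\cR^*)[T]$.
\end{lemma}
\begin{proof}
It accepts the terms in $T$. So it suffices to show, for a rule
$l = f(\seq{l}) \to r$ and a ground substitution $\sigma$, that $l\sigma$
reaches every state $q$ that $r\sigma$ reaches. As $r$ is linear, a run
$r\sigma \to_\Gamma^* q$ determines a map $\theta$ with
$r\theta \to_\Gamma^* q$ and $y\sigma \to_\Gamma^* y\theta$ for all
$y \in \Var(r)$. Let $f(\seq{q}) \to q$ be the transition given by
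$(\ast)$. Then $l_i\sigma \to_\Gamma^* q_i$, by the choice of $\theta$
if $l_i \in \Var(r)$ and by Lemma~\ref{lem:B} otherwise. Hence
$l\sigma \to_\Gamma^* q$.
\qed
\end{proof}

\begin{lemma}
\label{lem:sound}
Every term accepted by $\cC_T(\cR)$ belongs to $(\to_\cR^*)[T]$.
\end{lemma}
\begin{proof}
For $u \in \cT(\cG \cup Q)$ let
$L_0(u) = \{ t \in \cT(\cG) \mid t \to_{\Gamma_0}^* u \}$. Write
$u \sqsubseteq v$ if every term in $L_0(u)$ has an $\cR$-reduct in
$L_0(v)$. We show that saturation maintains the invariant
\[
u \to_\Gamma^* v \quad\Longrightarrow\quad u \sqsubseteq v.
\]
The lemma is the case where $u \in \cT(\cG)$ and $v$ is a final state.

The relation $\sqsubseteq$ is reflexive, transitive, and closed under
contexts, so only single transitions have to be checked. A transition
$u \to q$ in $\Gamma_0$ satisfies $L_0(u) \subseteq L_0(q)$. When
$(\ast)$ adds $f(\seq{q}) \to q$, the invariant gives
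$r\theta \sqsubseteq q$, and it remains to see that
$f(\seq{q}) \sqsubseteq r\theta$.

Let $t = f(\seq{t})$ with $t_i \in L_0(q_i)$. Each $t_i$ is an instance
of $l_i$, trivially if $l_i$ is a variable and by Lemma~\ref{lem:B}
otherwise. By left-linearity $t = f(\seq{l})\sigma$ for some $\sigma$.
A variable $y$ common to both sides of the rule is some $l_i$, because
$\cR$ is growing, and so $y\sigma = t_i \in L_0(y\theta)$. For the other
variables $y$ of $r$ we can choose $y\sigma \in L_0(y\theta)$, because
all states are accessible in $\Gamma_0$. Then
$t \to_\cR r\sigma \in L_0(r\theta)$.
\qed
\end{proof}

\begin{corollary}
\label{cor:C}
$L(\cC_T(\cR)) = (\to_\cR^*)[T]$.
\qed
\end{corollary}

\section{Call by Need Computations to Normal Form}
\label{sec:nf}

Let $\cR$ be a linear growing TRS over $\cF \subseteq \cG$. The
construction has two parameters, so that it can be used again in
Section~\ref{sec:rs}. The first is a set $K \subseteq \cT(\cG)$ of
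unfinished terms, given by an automaton $\cA_K$. We write
$T = \cT(\cG) \setminus K$. The second is a way of marking terms: either
$t^\sharp = \bullet$ for all $t$, or $t^\sharp = t^\circ$ for all $t$,
the symbols involved being in $\cG$. We abbreviate $s[(s|_p)^\sharp]_p$
to $s^p$. A term $s \in \cT(\cF)$ is \emph{bad} if $s \in K$ and
$s^p \in (\to_\cR^*)[T]$ for every redex position $p$ of $s$. We
construct an automaton $\cD$ that accepts the bad terms.

Obtain $\cA_T$ from $\cA_K$ by the subset construction. Let $\cM$ be the
disjoint union of $\cA_K$, $\cB(\cR)$, and $\cC_T(\cR)$, and let $F_K$,
$F_\cB$, and $F_\cC$ be their respective sets of final states. From now
on $Q$ is the set of states of $\cM$. Let $t\dn$ be the set of states
that $t \in \cT(\cG)$ reaches in $\cM$. For $\seq{S} \subseteq Q$ put
\[
f(\seq{S})\dn = \{ q \mid
\text{$f(\seq{q}) \to_\cM q$ for some $q_1 \in S_1, \dots, q_n \in S_n$}
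\}.
\]
If $s = f(\seq{s})$ and $S_i = s_i\dn$, then $s\dn = f(\seq{S})\dn$ and
$s^\sharp\dn = f(\seq{S})^\sharp\dn$, where $f(\seq{S})^\sharp$ stands
for $\bullet$ or $f^\circ(\seq{S})$ according to the marking.

Say that $U \subseteq Q$ \emph{covers} $s \in \cT(\cF)$ if $s^p\dn$
meets $U$ for every redex position $p$ of $s$. By
Corollary~\ref{cor:C}, $s$ is bad if and only if $s\dn$ meets $F_K$ and
$F_\cC$ covers $s$.

The automaton $\cD$ has signature $\cF$ and its states are the pairs
$[S,U]$ of subsets of $Q$. Such a pair is final if $S$ meets $F_K$ and
$U = F_\cC$. There is a transition
\[
f([S_1,U_1],\dots,[S_n,U_n]) \to [S,U]
\]
whenever the following conditions hold:
\begin{itemize}
\item[(a)]
$S = f(\seq{S})\dn$;
\item[(b)]
$U_i = \{ q \in Q \mid
\text{$f(S_1,\dots,S_{i-1},\{q\},S_{i+1},\dots,S_n)\dn$ meets $U$} \}$
for all $i$;
\item[(c)]
if $f(\seq{S})\dn$ meets $F_\cB$ then $f(\seq{S})^\sharp\dn$ meets $U$.
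\end{itemize}
So in an accepting run the first components are determined from the
leaves upwards by (a), and then the second components are determined
from the root downwards by (b). Only (c) is a test.

\begin{lemma}
\label{lem:D}
For $s \in \cT(\cF)$ and $S, U \subseteq Q$ we have $s \to_\cD^* [S,U]$
if and only if $S = s\dn$ and $U$ covers $s$.
\end{lemma}
\begin{proof}
By induction on $s = f(\seq{s})$, where $n \geqslant 0$. Put
$S_i = s_i\dn$ and define $U_i$ by (b). A transition of $\cM$ uses just
one state of its $i$-th argument, so for every $t \in \cT(\cG)$
\[
\text{$f(s_1,\dots,s_{i-1},t,s_{i+1},\dots,s_n)\dn$ meets $U$}
\quad\Longleftrightarrow\quad
\text{$t\dn$ meets $U_i$.}
\]
For $t = s_i^p$ this says that $s^{i \cdot p}\dn$ meets $U$ exactly when
$s_i^p\dn$ meets $U_i$. As for the root, (c) says that $s^\sharp\dn$
meets $U$ if $s$ is a redex. Hence
\begin{equation}
\text{$U$ covers $s$}
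\quad\Longleftrightarrow\quad
\text{(c) holds and $U_i$ covers $s_i$ for all $i$.}
\label{eq:cover}
\end{equation}
By the induction hypothesis $s_i$ reaches only states with first
component $S_i$. In view of (b), a run $s \to_\cD^* [S,U]$ must
therefore pass through $f([S_1,U_1],\dots,[S_n,U_n])$. By the induction
hypothesis again, such a run exists if and only if (a) and the
right-hand side of \eqref{eq:cover} hold. Finally, (a) says that
$S = s\dn$.
\qed
\end{proof}

\begin{corollary}
\label{cor:D}
$L(\cD)$ is the set of bad terms.
\qed
\end{corollary}

\begin{theorem}
\label{thm:nf}
Let $\cR$ be a left-linear TRS and $\alpha \in \apx$. Construct $\cD$
for $\cR_\alpha$, with $\cG = \cF \cup \{ \bullet \}$,
$t^\sharp = \bullet$, and $K$ the set of $\cR_\bullet$-reducible ground
terms. Then $\cR \in \CBNNF_\alpha$ if and only if
$L(\cD) = \varnothing$.
\end{theorem}
\begin{proof}
To obtain $\cA_K$, add to $\cB(\cR_\alpha)$ a state $\rho$, which
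becomes the only final state, and the transitions $\bullet \to \rho$,
$f(\st{l_1},\dots,\st{l_n}) \to \rho$ for each left-hand side
$f(\seq{l})$, and $f(\st{x},\dots,\rho,\dots,\st{x}) \to \rho$ for each
$f$ and each argument position. The terms in $K \cap \cT(\cF)$ are the
reducible terms of $\cT(\cF)$, and $T$ is the set of ground normal forms
of $\cR_\bullet$. So the bad terms are the reducible terms without an
$\cR_\alpha$-needed redex, and Corollary~\ref{cor:D} applies.
\qed
\end{proof}

As an illustration, take the rules $a \to b$ and $f(b,x) \to b$. Here
$T = \{ b \}$. In place of $\cC_T(\cR)$ we use an equivalent automaton
with two states: $\st{x}$, reached by all terms, and a final state $e$
with $a \to e$, $b \to e$, and $f(e,\st{x}) \to e$. The term $a$ reaches
both states and $\bullet$ reaches only $\st{x}$. At the root of $f(a,a)$
we have $U = \{ e \}$, so (b) gives $U_1 = \{ e \}$ and
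$U_2 = \{ \st{x} \}$. Test (c) fails at the first $a$, which is needed,
and succeeds at the second, which is not. If we add the rule
$f(x,b) \to b$, and with it the transition $f(\st{x},e) \to e$, then
$U_1 = U_2 = \{ e, \st{x} \}$. Now both tests succeed and $f(a,a)$ is
bad.

\section{Complexity Analysis}
\label{sec:cost}

Let $N \geqslant 2$ bound the number $|\cR|$ of symbol occurrences in
the input TRS, the number of symbols in $\cF$, and their arities. (In
\cite{DM09} all of $\cF$ except perhaps one constant occurs in $\cR$, so
that one can take $N = \cO(|\cR|)$.) For all TRSs and signatures that we
derive from the input these three quantities are in $\cO(N)$. An
automaton with $k \geqslant 2$ states thus has $k^{\cO(N)}$ possible
transitions.

\begin{lemma}
\label{lem:cost}
\mbox{}
\begin{enumerate}
\item
If $\cA_T$ has at most $k$ states, where $k \geqslant N$, then
$\cC_T(\cR)$ has $\cO(k)$ states and can be built in time $k^{\cO(N)}$.
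\item
Given $\cA_K$ with $\cO(N)$ states, emptiness of $L(\cD)$ can be decided
in time $2^{2^{\cO(N)}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The automaton $\cB(\cR)$ has $\cO(N)$ states and saturation adds
none. It adds at most $k^{\cO(N)}$ transitions. To find the next one, or
to see that there is none, try all $k^{\cO(N)}$ choices of a rule and a
map $\theta$, and compute bottom-up the states reached by $r\theta$.

(2) The automaton $\cA_T$ has $2^{\cO(N)}$ states. By (1), $\cM$ has
$k = 2^{\cO(N)}$ states and is built in time $2^{\cO(N^2)}$. So $\cD$
has $4^k$ states and $2^{\cO(kN)}$ possible transitions, for each of
which (a)--(c) can be checked in time polynomial in the size of $\cM$.
Building $\cD$ and testing it for emptiness therefore takes time
$2^{\cO(kN)} = 2^{2^{\cO(N)}}$.
\qed
\end{proof}

The automaton $\cA_K$ in the proof of Theorem~\ref{thm:nf} has $\cO(N)$
states and is built in polynomial time. So Lemma~\ref{lem:cost}(2)
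yields the main theorem.

\begin{theorem}
\label{thm:main}
Membership of a left-linear TRS in $\CBNNF_\mathrm{g}$, and likewise in
$\CBNNF_\mathrm{nv}$ and $\CBNNF_\mathrm{s}$, is decidable in time
$2^{2^{\cO(N)}}$.
\qed
\end{theorem}

The bound computed in \cite{DM09} is $2^{2^{\cO(|\cR|^2)}}$. The
difference comes only from the way transitions are counted.

\section{Call by Need Computations to Root-Stable Form}
\label{sec:rs}

Here we only have to choose the two parameters differently.

\begin{theorem}
For all $\alpha, \beta \in \apx$, membership of a left-linear TRS $\cR$
in $\CBNRS_{\alpha,\beta}$ is decidable in time $2^{2^{\cO(N)}}$.
\end{theorem}
\begin{proof}
Let $\cG = \cF \cup \{ f^\circ \mid f \in \cF \}$ and
$t^\sharp = t^\circ$. Let $K$ consist of the terms in $\cT(\cG)$ that
are not $\cR_\beta^\circ$-root-stable, that is,
$K = (\to_{\cR_\beta^\circ}^*)[L(\cB(\cR_\beta^\circ))]$. The TRS
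$\cR_\beta^\circ$ is linear and growing. Hence Corollary~\ref{cor:C} and
Lemma~\ref{lem:cost}(1) provide an automaton $\cA_K$ with $\cO(N)$
states in time $N^{\cO(N)}$.

A term in $\cT(\cF)$ belongs to $K$ if and only if it is not
$\cR_\beta$-root-stable. Indeed, $\cR_\beta \subseteq \cR_\beta^\circ$,
and conversely, replacing every $f^\circ$ by $f$ turns the steps and
redexes of $\cR_\beta^\circ$ into steps and redexes of $\cR_\beta$.

Construct $\cD$ for $\cR_\alpha$ with these parameters. The bad terms
are the terms in $\cT(\cF)$ that are not $\cR_\beta$-root-stable and
have no $(\cR_\alpha,\cR_\beta)$-root-needed redex. By
Corollary~\ref{cor:D}, $\cR \in \CBNRS_{\alpha,\beta}$ if and only if
$L(\cD) = \varnothing$, and Lemma~\ref{lem:cost}(2) gives the bound.
\qed
\end{proof}

\begin{thebibliography}{16}

\bibitem{BN98}
F.~Baader and T.~Nipkow.
\newblock {\em Term Rewriting and All That}.
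\newblock Cambridge University Press, 1998.

\bibitem{BEM97}
A.~Bouajjani, J.~Esparza, and O.~Maler.
\newblock Reachability analysis of pushdown automata: Application to
model-checking.
\newblock In {\em Proc.\ CONCUR}, LNCS 1243, pages 135--150, 1997.

\bibitem{CH14}
A.~Carayol and M.~Hague.
\newblock Saturation algorithms for model-checking pushdown systems.
\newblock arXiv:1405.5593, 2014.

\bibitem{CPSW15}
L.~Clemente, P.~Parys, S.~Salvati, and I.~Walukiewicz.
\newblock Ordered tree-pushdown systems.
\newblock arXiv:1510.03278, 2015.

\bibitem{C00}
H.~Comon.
\newblock Sequentiality, monadic second-order logic and tree automata.
\newblock {\em Information and Computation}, 157:25--51, 2000.
\newblock Preliminary version in {\em Proc.\ LICS}, 1995.

\bibitem{TATA}
H.~Comon, M.~Dauchet, R.~Gilleron, F.~Jacquemard, D.~Lugiez, S.~Tison,
and M.~Tommasi.
\newblock {\em Tree Automata Techniques and Applications}.
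\newblock Online book.

\bibitem{DM97}
I.~Durand and A.~Middeldorp.
\newblock Decidable call by need computations in term rewriting.
\newblock In {\em Proc.\ CADE}, LNAI 1249, pages 4--18, 1997.

\bibitem{DM05}
I.~Durand and A.~Middeldorp.
\newblock Decidable call-by-need computations in term rewriting.
\newblock {\em Information and Computation}, 196:95--126, 2005.

\bibitem{DM09}
I.~Durand and A.~Middeldorp.
\newblock On the complexity of deciding call-by-need.
\newblock arXiv:0901.0869, 2009.

\bibitem{FGK03}
M.~Frick, M.~Grohe, and C.~Koch.
\newblock Query evaluation on compressed trees.
\newblock In {\em Proc.\ LICS}, 2003.

\bibitem{HL91}
G.~Huet and J.-J. L\'evy.
\newblock Computations in orthogonal rewriting systems, I and II.
\newblock In {\em Computational Logic: Essays in Honor of Alan
Robinson}. MIT Press, 1991.

\bibitem{J96}
F.~Jacquemard.
\newblock Decidable approximations of term rewriting systems.
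\newblock In {\em Proc.\ RTA}, LNCS 1103, pages 362--376, 1996.

\bibitem{K03}
C.~Koch.
\newblock Efficient processing of expressive node-selecting queries on
XML data in secondary storage: A tree automata-based approach.
\newblock In {\em Proc.\ VLDB}, 2003.

\bibitem{M97}
A.~Middeldorp.
\newblock Call by need computations to root-stable form.
\newblock In {\em Proc.\ POPL}, pages 94--105, 1997.

\bibitem{O93}
M.~Oyamaguchi.
\newblock NV-sequentiality: A decidable condition for call-by-need
computations in term-rewriting systems.
\newblock {\em SIAM Journal on Computing}, 22:114--135, 1993.

\bibitem{S61}
M.~P. Sch\"utzenberger.
\newblock A remark on finite transducers.
\newblock {\em Information and Control}, 4:185--196, 1961.

\end{thebibliography}

\end{document}
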